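\documentclass[preprint,12pt,authoryear]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\slack}{\operatorname{sl}}
\newcommand{\rd}[2]{\lfloor #1\rfloor_{#2}}
\setlist{nosep}
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}
\title{Lot sizing with divisible capacities is solvable in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We consider single-item lot sizing with time-varying capacities, arbitrary setup and unit production costs, linear holding costs, and arbitrary stock bounds. This problem is NP-hard. We prove that it is solvable in polynomial time when the capacities are divisible, that is, when each distinct capacity divides the next larger one. The number of distinct capacities is unrestricted, and the grid of cumulative production levels used by earlier algorithms may be exponential. More generally, we allow piecewise-linear production costs whose breakpoints in period $t$ lie among $0,B_t,\ldots,\Delta B_t$, with divisible $B_t$, together with unlimited full batches. The number of arithmetic operations is polynomial in $\Delta$, the horizon, and the number of cost pieces. This covers batch deliveries from any number of suppliers with divisible batch sizes, and capacities with logarithmically many significant digits. Nonlinear concave pieces given by an oracle are handled in quasi-polynomial time. The algorithm works through the capacity scales in turn and replaces all smaller lots by one of polynomially many approximate production profiles, without losing exactness. Two reductions delimit the result. With backlogging costs, the problem is NP-hard when all capacities are powers of two. Without backlogging, it is NP-hard under a constant stock limit when each capacity has at most two nonzero binary digits.
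\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}
Plants and suppliers seldom offer the same capacity in every period. Lots are made on different lines or shipped in different units, and the unit sizes are often nested: a pallet holds a whole number of cases, and a container holds a whole number of pallets. We determine the complexity of single-item lot sizing under this divisibility condition. The model also admits minimum quantities, discounts, and batch charges whose thresholds change from period to period.

Lot sizing over $T$ periods is polynomial with a constant capacity \citep{florian1971} and NP-hard with arbitrary capacities \citep{florian1980,bitran1982}. Between these cases, \citet{koca2014} proved polynomiality for piecewise-concave production costs with a fixed number $m$ of common breakpoints. Their $O(T^{2m+3})$ bound was lowered for piecewise-linear costs by \citet{ou2017} and \citet{papadopoulos2024}, and to $O(T^{m+2})$ expected time for piecewise-concave costs by \citet{papadopoulos2026}. The last paper observes that period-specific thresholds enter only through their union, so that its bound deteriorates as that union grows. \citet{mehiri2026} replace the fixed number of breakpoints by a bounded additive dimension. All these methods work with a polynomial grid that contains an optimal cumulative production path. \citet{mehiri2026} use capacities that are distinct powers of two as their example of an exponential grid.

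Divisibility is known to help in several relaxations of lot sizing. These include the knapsack problem \citep{pochet1995,verhaegh1997}, the mixing set \citep{zhao2008,conforti2008}, and continuous knapsack sets \citep{wolsey2016}. For lot sizing itself, the results known to us restrict the costs or the number of sizes. \citet{akbalik2013} solve the problem with divisible time-dependent batch sizes when the cost per batch is stationary and there are no unit procurement or holding costs. \citet{jaruphongsa2005} and \citet{akbalik2018} solve special cases with several replenishment modes, including two modes with divisible batch sizes. To our knowledge, the case of general costs and an unrestricted number of divisible sizes has remained open.

We show that this case is polynomial when holding costs are linear (Theorem~\ref{thm:main}). Each period $t$ has a \emph{grain} $B_t$, and the distinct grains form a divisibility chain. The production cost is piecewise linear with breakpoints among $0,B_t,\ldots,\Delta B_t$, and it may allow any number of additional batches of size $B_t$. Demands, stock bounds, and cost coefficients are arbitrary. The running time is a polynomial in $\Delta$ and the input size, and its degree does not depend on the number of breakpoints. For nonlinear concave pieces given by an oracle, the exponent is logarithmic in the number of grains (Theorem~\ref{thm:concave}). Backlogging costs, which do not affect the exponent in the fixed-breakpoint theory, make the divisible problem NP-hard (Theorem~\ref{thm:backlog}).

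The method does not enumerate cumulative production levels. Consider a stretch of periods in which stock stays far from its bounds, measured against some grain. Within that stretch an optimal plan selects the lots of that grain and all smaller grains almost exactly by a price threshold. Their cumulative effect is therefore close to one of polynomially many \emph{templates}. We choose the larger lots against the template, keeping a safety margin, and make the smaller decisions exactly at an outer level of the recursion. Since grains at least double from one level to the next, each margin absorbs the errors of all finer levels.

Several ingredients are classical. The decomposition into blocks with one fractional period is due to \citet{florian1971} and \citet{swoveland1975}. Merging small items into larger ones is the standard device for divisible knapsacks. The exchange of equal-sum subsets follows proximity arguments in integer programming \citep{eisenbrand2020,polak2021}, and the parametric bound used for concave costs is that of \citet{gusfield1980}. The new part is the recursion over scales, in which approximate descriptions of the small lots yield an exact optimum.

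Section~\ref{sec:model} states the model and describes an optimal plan at a single scale. Section~\ref{sec:algorithm} gives the algorithm and its analysis. Section~\ref{sec:hard} contains the hardness results. Applications and restrictions are collected in Section~\ref{sec:special}, followed by conclusions in Section~\ref{sec:conclusion}.

\section{Problem definition and properties of optimal solutions}\label{sec:model}
\subsection{Grains, production modes, and stock bounds}
Given demands $d_t$ and an initial stock $s_0$, we choose production quantities $x_t\geq0$ to solve
\begin{align}
 \min\quad&\sum_{t=1}^T\bigl(p_t(x_t)+h_ts_t\bigr),\label{eq:obj}\\
 \text{subject to}\quad&s_t=s_{t-1}+x_t-d_t,\qquad \underline s_t\leq s_t\leq\overline s_t\qquad(t=1,\ldots,T).\label{eq:cons}
\end{align}
The bounds $\underline s_t\leq\overline s_t$ are finite, and costs may have either sign. The usual model without backlogging and with zero terminal stock has $\underline s_t=0$ and the implied upper bound $\overline s_t=\sum_{i>t}d_i$.

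\begin{assumption}[Divisible grains]\label{ass:grain}
There are positive numbers $g_1<\cdots<g_m$ such that every ratio $g_{j+1}/g_j$ is an integer. Each period has a \emph{level} $\ell(t)\in\{1,\ldots,m\}$ and the grain $B_t=g_{\ell(t)}$. Every level is used.
\end{assumption}

\begin{assumption}[Production modes]\label{ass:mode}
There is an integer $\Delta\geq1$ such that each period $t$ has a nonempty finite list of \emph{modes} of the following kind. A mode $\mu$ consists of a closed interval $J_\mu$, possibly a point, with endpoints in $\{0,B_t,\ldots,\Delta B_t\}$, a concave function $f_\mu:J_\mu\to\mathbb R$, and a price $k_\mu\in\mathbb R\cup\{+\infty\}$. In this mode the period produces $y+z$ at cost $f_\mu(y)+k_\mu z$, where $y\in J_\mu$ is the \emph{base quantity} and $z\in B_t\Z_{\geq0}$ is the \emph{batch quantity}. An infinite price forces $z=0$, and $\infty\cdot0=0$. The value $p_t(x)$ is the least cost of producing $x$ in any mode, or $+\infty$ if no mode does so.
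\end{assumption}

We call the costs \emph{piecewise linear} if every $f_\mu$ is affine. For example, a capacity $B_t$ with a setup cost is described with $\Delta=1$ by the two intervals $\{0\}$ and $[0,B_t]$, without batches. Neither the demands nor the stock bounds need be multiples of a grain.

\subsection{Notation and computational model}
We write $(u,v]$ for the set of periods $u+1,\ldots,v$, and $[P]$ for the indicator of a statement $P$. Let $X_t=x_1+\cdots+x_t$. The constraints~\eqref{eq:cons} are equivalent to bounds $L_t\leq X_t\leq U_t$, and we put $L_0=U_0=0$. The holding cost is a linear function of $x$ plus a constant. We absorb it into the $f_\mu$ and $k_\mu$ and assume $h_t=0$.

We may also assume $L_T=U_T$. Otherwise, append a period of grain $g_1$ with the single mode $J=[0,g_1]$, $f=0$, $k=0$, and give it both cumulative bounds $U_T$. Define
\[
 \slack_t(X)=\min\{X-L_t,\ U_t-X\},\qquad e_0=0,\qquad e_j=\Delta^2g_j\quad(1\leq j\leq m).
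\]
The \emph{slack} $\slack_t$ is $1$-Lipschitz, and $e_{j+1}\geq2e_j$.

An \emph{option} $o$ of period $t$ is a mode $\mu$ of that period together with a point $y_o\in J_\mu\cap B_t\Z$. It has cost $c_o=f_\mu(y_o)$ and batch price $k_o=k_\mu$. Let $n$ be the total number of options. Then $m\leq T\leq n$, and $n$ is at most $\Delta+1$ times the number of modes. We count arithmetic operations, comparisons, floor operations, and evaluations of the $f_\mu$.

\subsection{Blocks and the fractional period}
A \emph{block problem} is specified by times $u_0<v_0$, values $X_{u_0}\in\{L_{u_0},U_{u_0}\}$ and $X_{v_0}\in\{L_{v_0},U_{v_0}\}$, and at most one \emph{designated option}. This is an option $o$ of some period $\tau\in(u_0,v_0]$ whose mode $\mu$ satisfies $[y_o,y_o+B_\tau]\subseteq J_\mu$. The other options of $\tau$ are then deleted. There are $O(T^2n)$ block problems.

A \emph{block plan} chooses, for every $t\in(u_0,v_0]$, an option $o_t$ with base quantity $y_t=y_{o_t}$ and a batch quantity $z_t$. It also chooses a \emph{fraction} $\phi\in[0,B_\tau)$. It produces
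\[
 x_t=y_t+z_t+\phi\,[t=\tau],
\]
and must lead from $X_{u_0}$ to $X_{v_0}$ within the bounds. Its cost is
\begin{equation}\label{eq:blockcost}
 \sum_{t\in(u_0,v_0]}(c_{o_t}+k_{o_t}z_t)+f_\mu(y_o+\phi)-f_\mu(y_o).
\end{equation}
Let $\phi_0\in[0,g_1)$ be the remainder of $X_{v_0}-X_{u_0}$ modulo $g_1$. Every block plan has $\phi\equiv\phi_0\pmod{g_1}$, so there are finitely many block plans. If no option is designated, all terms involving $\tau$ or $\phi$ are omitted, and the block problem is discarded unless $\phi_0=0$.

\begin{lemma}[Block decomposition]\label{lem:block}
A feasible instance has an optimal plan that is a concatenation of block plans. Its value is the length of a shortest path from $(0,0)$ to $(T,U_T)$ through the points $(t,L_t)$ and $(t,U_t)$, where every block problem gives an arc whose length is its optimal value.
\end{lemma}
\begin{proof}
There are finitely many feasible choices of modes and batch quantities. For each choice, the base quantities range over a polytope on which the objective is concave. Hence an optimum exists at a vertex of one of these polytopes. Cut the horizon at every time with zero slack. If two base quantities in one part were interior to their intervals, a small amount could be shifted between them in either direction, which is impossible at a vertex. Thus all but at most one of the base quantities in a part are multiples of their grains. If one is not, rounding it down gives the designated option. Conversely, every concatenation of block plans is feasible, and its objective value is at most the sum of the costs~\eqref{eq:blockcost}.
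\end{proof}

From here through Section~\ref{subsec:correct} we fix one block problem and assume piecewise-linear costs. The last two terms of~\eqref{eq:blockcost} then equal $\sigma\phi$, where $\sigma$ is the slope of the designated mode.

\subsection{Bundles and price thresholds}
\begin{lemma}[Bundles]\label{lem:bundle}
Fix $1\leq j\leq m$. Call a number \emph{$D$-small} if it equals $ag_i$ for some $i\leq j$ and some integer $1\leq a\leq D$.
\begin{enumerate}[label=(\alph*)]
\item A finite multiset of $1$-small numbers with sum at least $g_j$ has a submultiset with sum exactly $g_j$.
\item Two finite multisets of $\Delta$-small numbers, each with sum at least $e_j$, have nonempty submultisets with a common sum of at most $e_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a multiset of $D$-small numbers and regard $ag_i$ as an object of level $i$. Process $i=1,\ldots,j-1$, and put $r=g_{i+1}/g_i$. Among any $r$ objects of level $i$, some nonempty subset has a sum divisible by $g_{i+1}$, by the pigeonhole principle for prefix sums. That sum is at most $Dg_{i+1}$, so the subset can be merged into one object of level $i+1$. Repeat while possible. At most $r-1$ objects remain at level $i$, with total at most $D(g_{i+1}-g_i)$. In the end, the objects below level $j$ total less than $Dg_j$, and each object of level $j$ has size in $g_j\{1,\ldots,D\}$. For $D=1$ this proves (a).

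In (b), each multiset yields at least $\Delta$ objects of level $j$. Take $\Delta$ from each and let $0=\alpha_0<\cdots<\alpha_\Delta$ and $0=\beta_0<\cdots<\beta_\Delta$ be their prefix sums in units of $g_j$. By symmetry assume $\alpha_\Delta\leq\beta_\Delta$. For each $i$, let $k(i)$ be the least index with $\beta_{k(i)}\geq\alpha_i$. The $\Delta+1$ differences $\beta_{k(i)}-\alpha_i$ lie in $\{0,\ldots,\Delta-1\}$, so two of them, for $i<i'$, agree. Then $\beta_{k(i')}-\beta_{k(i)}=\alpha_{i'}-\alpha_i\in[1,\Delta^2]$.
\end{proof}

For a period $t$ of the block, let $Y_t$ be the set of base quantities of its options, and let $c_t(y)=\min\{c_o:y_o=y\}$ over these options. Form the lower convex hull of the graph of $c_t$. Sort the edges of all these hulls by slope, breaking ties by period. Start from $y^{(0)}_t=\min Y_t$ for every $t$, and obtain $y^{(i)}$ from $y^{(i-1)}$ by moving along the $i$th edge. This gives \emph{threshold vectors}
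\[
 y^{(0)}\leq y^{(1)}\leq\cdots\leq y^{(\nu)},\qquad \nu\leq n.
\]
Consecutive vectors differ in one coordinate, and $y^{(\nu)}_t=\max Y_t$. Since $Y_\tau$ is a single point, these vectors do not depend on $\sigma$.

Suppose the block problem is feasible. Among its optimal plans, choose one minimizing $\sum_t tx_t$ and call it the \emph{reference plan}. For all small $\epsilon>0$, it also minimizes the \emph{perturbed cost}, which adds $\epsilon tx_t$ in each period. The perturbation raises every slope of period $t$ by $\epsilon t$; this applies to hull edges, batch prices, and $\sigma$. Fix $\epsilon$ so small that the finite slopes of different periods become distinct and the hull edges have the order chosen above. For each $i$ there is then a price $\lambda_i$ such that, for every $t$,
\begin{equation}\label{eq:threshold}
 y_t^{(i)}\text{ is the unique minimizer of }c_t(y)+\epsilon ty-\lambda_iy\text{ over }Y_t.
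\end{equation}
The algorithm uses the threshold vectors but not $\epsilon$.

\subsection{An optimal plan at one scale}
In this subsection $x,y,z,\phi$, and $X$ refer to the reference plan. For $\xi\geq0$ write $\rd{\xi}{j}=g_j\lfloor\xi/g_j\rfloor$ if $1\leq j\leq m$, and $\rd{\xi}{m+1}=0$. For $0\leq j\leq m$, split production into a \emph{coarse part} and a \emph{fine part}:
\begin{equation}\label{eq:split}
 x_t^{>j}=y_t\,[\ell(t)>j]+\rd{z_t}{j+1}+\rd{\phi}{j+1}[t=\tau],\qquad x_t^{\leq j}=x_t-x_t^{>j}.
\end{equation}
For $j<m$ the coarse part is a multiple of $g_{j+1}$. Also $x_t^{>m}=0$ and $x_t^{\leq0}=\phi_0[t=\tau]$.

For $j\geq1$, call a time $t$ with $u_0\leq t\leq v_0$ \emph{$j$-tight} if $\slack_t(X_t)\leq28e_j$. Both ends of the block are $j$-tight. A \emph{$j$-interval} is a set $(u,v]$ where $u$ and $v$ are consecutive $j$-tight times. The only $0$-interval is the whole block. For $j<m$, every $j$-interval is a disjoint union of $(j+1)$-intervals.

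\begin{lemma}[Structure of the fine part]\label{lem:fine}
Let $I=(u,v]$ be a $j$-interval with $1\leq j\leq m$. There are an index $i$, a period $\theta\in I$, and numbers $b,\delta\geq0$ such that, with
\begin{equation}\label{eq:w}
 w_t=y_t^{(i)}[\ell(t)\leq j]+\delta\,[t=\tau],
\end{equation}
the following hold.
\begin{enumerate}[label=(\alph*)]
\item The residuals $r_t=x_t^{\leq j}-w_t-b\,[t=\theta]$ satisfy $|\sum_{t\in I'}r_t|\leq6e_j$ for every $I'\subseteq I$.
\item If $j<m$, then $b<g_{j+1}$ and $\delta\in\{0,\ g_{j+1}-g_j\}$. If $j=m$, then $\delta=0$.
\item No period $t\in I$ other than $\theta$ has both $\ell(t)\leq j$ and $z_t\geq g_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Removing a total of at most $e_j$ from some periods of $I$ and adding the same total to others changes $X_t$ only for $u<t<v$, and by at most $e_j$. Such an exchange respects the stock bounds. It therefore cannot lower the perturbed cost if it respects the production rules. Let
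\[
 S=\{t\in I:\ell(t)\leq j\},\qquad S_+=\{t\in S:z_t>0\},\qquad S_0=S\setminus S_+.
\]

\emph{Batches.} If $S_+$ is nonempty, let $p\in S_+$ have the least perturbed batch price. We claim that
\begin{equation}\label{eq:batches}
 \sum_{t\in S_+\setminus\{p\}}z_t<g_j.
\end{equation}
Otherwise Lemma~\ref{lem:bundle}(a) gives individual batches in these periods with total size $g_j$. Since $B_p$ divides $g_j$, they can be replaced by batches in $p$, which lowers the perturbed cost. Every $t\in S_+$ has $B_t\leq z_t$, so~\eqref{eq:batches} implies, for every $i$,
\begin{equation}\label{eq:frozen}
 \sum_{t\in S_+}|y_t-y_t^{(i)}|\leq\Delta\sum_{t\in S_+}B_t\leq2\Delta g_j\leq2e_j.
\end{equation}

\emph{Base quantities.} Put
\[
 D_i^+=\sum_{t\in S_0}\max\{y_t^{(i)}-y_t,0\},\qquad D_i^-=\sum_{t\in S_0}\max\{y_t-y_t^{(i)},0\}.
\]
The nonzero summands are $\Delta$-small. If both sums were at least $e_j$, Lemma~\ref{lem:bundle}(b) would give a nonempty set of periods with $y_t\neq y_t^{(i)}$ whose increases and decreases have the same total, at most $e_j$. Switch each of these periods to its cheapest option with base quantity $y_t^{(i)}$. The terms containing $\lambda_i$ in~\eqref{eq:threshold} cancel, so the perturbed cost falls, a contradiction.

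We have $D_0^+=0$ and $D_\nu^-=0$. Let $i$ be the largest index with $D_i^+<e_j$. If $i=\nu$, then $D_i^-=0$. Otherwise $D_{i+1}^+\geq e_j$, so $D_{i+1}^-<e_j$ and $D_i^-\leq D_{i+1}^-+\Delta g_j<2e_j$. Together with~\eqref{eq:frozen}, this bounds the sum of $y_t-y_t^{(i)}$ over any subset of $S$ by $4e_j$ in absolute value.

\emph{The remaining quantities.} For $t\in I$, equation~\eqref{eq:split} gives
\[
 x_t^{\leq j}=\bigl(y_t+z_t-\rd{z_t}{j+1}\bigr)[t\in S]+\bigl(\phi-\rd{\phi}{j+1}\bigr)[t=\tau].
\]
We choose $\theta,b,\delta$ so that $r_t=(y_t-y_t^{(i)})[t\in S]+r_t'$, with $r_t'\geq0$ and $\sum_{t\in I}r_t'\leq2g_j$. This will prove (a).

Suppose first that $S_+$ is empty or $z_p<g_j$. Put $\delta=0$. If $\tau\in I$, take $\theta=\tau$ and $b=\phi-\rd{\phi}{j+1}$; otherwise take $\theta=v$ and $b=0$. Then $r_t'=z_t[t\in S]$, and all three claims follow from~\eqref{eq:batches}.

Suppose next that $z_p\geq g_j$. Take $\theta=p$ and $b=z_p-\rd{z_p}{j+1}$. Put $\delta=\rd{\phi}{j}-\rd{\phi}{j+1}$ if $\tau\in I$, and $\delta=0$ otherwise. Then
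\[
 r_t'=z_t\,[t\in S\setminus\{p\}]+\bigl(\phi-\rd{\phi}{j}\bigr)[t=\tau],
\]
so (a) and (c) follow from~\eqref{eq:batches}. It remains to check $\delta$. If $\delta>0$, then $g_j\leq\phi<B_\tau$. Hence $j<\ell(\tau)\leq m$ and $\tau\neq p$, and $\delta$ is a multiple of $g_j$ below $g_{j+1}$. If moreover $\delta\neq g_{j+1}-g_j$, then
\[
 \phi+g_j<\rd{\phi}{j+1}+g_{j+1}\leq B_\tau.
\]
An amount $g_j$ can then be moved between $\phi$ and $z_p$ in either direction. Their perturbed slopes differ, so one direction lowers the perturbed cost. This contradiction proves (b).
\end{proof}

\section{A multiscale exact algorithm}\label{sec:algorithm}
A subproblem of level $j$ chooses the coarse part of production on an interval, treating a template as if it were the fine part. The templates come from a fixed polynomial list. In particular, a subproblem does not record the decisions of the subproblems that call it.

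\subsection{Tasks and their templates}
A \emph{task} of level $j$ is a tuple $\Theta=(u,v,\pi,A,\rho)$. Here $(u,v]$ is an interval of the block, the template $\pi$ is a real function on $\{u,\ldots,v\}$, and $A$ is the required coarse production. The entry $\rho$ is either $\varnothing$ or an option with finite batch price, belonging to a period of $(u,v]$ of level at most $j$. It records that this option has already been paid for and may supply further batches.

A \emph{completion} of $\Theta$ assigns a quantity and a cost to each $t\in(u,v]$.
\begin{enumerate}[label=(C\arabic*),leftmargin=*]
\item If $\ell(t)>j$, it chooses an option $o$ and a batch quantity $z$, and produces $y_o+z$ at cost $c_o+k_oz$. If in addition $t=\tau$, it adds an amount $\phi'\in g_{j+1}\Z\cap[0,B_\tau)$ at cost $\sigma\phi'$.
\item If $j<m$ and $\rho$ is an option of $t$, it produces some $\zeta\in g_{j+1}\Z_{\geq0}$ at cost $k_\rho\zeta$.
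\item Every other period has quantity and cost zero.
\end{enumerate}
Let $Z_t$ be the total quantity assigned to $(u,t]$. The completion is \emph{feasible} if
\begin{equation}\label{eq:margin}
 Z_v=A\qquad\text{and}\qquad\slack_t\bigl(\pi(t)+Z_t\bigr)\geq21e_j\quad(u<t<v).
\end{equation}

There is one task of level $0$, the \emph{root}. It has $(u,v]=(u_0,v_0]$, $\rho=\varnothing$, and
\[
 \pi(t)=X_{u_0}+\phi_0[t\geq\tau],\qquad A=X_{v_0}-X_{u_0}-\phi_0.
\]
Setting $\phi=\phi_0+\phi'$ identifies its feasible completions with the block plans. The two costs differ by the constant $\sigma\phi_0$.

For $1\leq j\leq m$, define
\[
 \Xi_j(t)=\{L_t+ke_j,\ U_t-ke_j:\ k=0,\ldots,28\}.
\]
We list a task of level $j$ on $(u,v]$ for every choice of the following parameters:
\begin{itemize}
\item endpoint estimates $\xi\in\Xi_j(u)$ and $\xi'\in\Xi_j(v)$;
\item an index $i\in\{0,\ldots,\nu\}$ and a value $\delta$ allowed by Lemma~\ref{lem:fine}(b), which define $w$ by~\eqref{eq:w};
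\item a period $\theta\in(u,v]$, and $\rho$ equal to $\varnothing$ or, if $\ell(\theta)\leq j$, to an option of $\theta$ with finite batch price;
\item the value $A=0$ if $j=m$, and otherwise any $A\in g_{j+1}\Z$ with
\begin{equation}\label{eq:Arange}
 -8e_j\leq\xi'-\xi-\sum_{s\in(u,v]}w_s-A\leq g_{j+1}+8e_j.
\end{equation}
\end{itemize}
Its template is
\begin{equation}\label{eq:template}
 \pi(t)=\begin{cases}
 \xi+\sum_{s\in(u,t]}w_s,&t<\theta,\\
 \xi'-A-\sum_{s\in(t,v]}w_s,&t\geq\theta.
 \end{cases}
\end{equation}
There are $O(n)$ choices of $i$, $O(n)$ choices of $(\theta,\rho)$, and $O(\Delta^2)$ choices of $A$. Each level thus has $O(T^2n^2\Delta^2)$ tasks.

\begin{lemma}[Matching task]\label{lem:match}
Let $I=(u,v]$ be a $j$-interval of the reference plan, with $0\leq j\leq m$. Some listed task $\Theta_I=(u,v,\pi,A,\rho)$ of level $j$ has the following properties.
\begin{enumerate}[label=(\alph*)]
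\item $A=\sum_{t\in I}x_t^{>j}$.
\item $\bigl|\pi(t)+\sum_{s\in(u,t]}x_s^{>j}-X_t\bigr|\leq7e_j$ for $u\leq t\leq v$.
\item If some $t\in I$ has $\ell(t)\leq j$ and $z_t\geq g_j$, then $\rho=o_t$. Otherwise $\rho=\varnothing$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $j=0$, take the root. For $j\geq1$, take $i,\theta,b,\delta$ from Lemma~\ref{lem:fine}. Define $A$ by (a) and $\rho$ by (c), which is permitted by Lemma~\ref{lem:fine}(c). As $u$ and $v$ are $j$-tight, we can choose $\xi$ and $\xi'$ within $e_j$ of $X_u$ and $X_v$. The identity
\[
 X_v-X_u-A=\sum_{s\in I}w_s+b+\sum_{s\in I}r_s
\]
gives~\eqref{eq:Arange} when $j<m$, and $A=0$ when $j=m$. Thus the task is listed. Finally,
\[
 X_t-\sum_{s\in(u,t]}x_s^{>j}=X_u+\sum_{s\in(u,t]}x_s^{\leq j}=X_v-A-\sum_{s\in(t,v]}x_s^{\leq j}.
\]
Compare the middle expression with~\eqref{eq:template} when $t<\theta$, and the last one when $t\geq\theta$. The sum of fine parts then omits $\theta$, so the error is at most $e_j+6e_j$.
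\end{proof}

\subsection{Layers and the recursion}\label{subsec:recursion}
We compute a value $V(\Theta)$ for every task. It need not be the least cost of a feasible completion. We will show that it is attained by one whenever it is finite, and that it is small enough on the matching tasks.

A task of level $m$ has only the zero completion. Put $V(\Theta)=0$ if that completion is feasible, and $V(\Theta)=+\infty$ otherwise.

Now let $\Theta=(u,v,\pi,A,\rho)$ have level $j<m$. We build an acyclic graph. Its nodes are $(u,0)$, $(v,A)$, and the pairs $(t,Z)$ with $u<t<v$, $Z\in g_{j+1}\Z$, and
\begin{equation}\label{eq:node}
 21e_j\leq\slack_t\bigl(\pi(t)+Z\bigr)\leq35e_{j+1}.
\end{equation}
There are $O(\Delta^2)$ nodes for each $t$.

Take nodes $(t,Z)$ and $(t',Z')$ with $t<t'$, and a task $\Theta'=(t,t',\pi',A',\rho')$ of level $j+1$. Call $\Theta'$ \emph{compatible} if $\rho'\in\{\varnothing,\rho\}$ or $\rho'$ is an option of a period of level $j+1$. A \emph{layer} consists of quantities $q_s\in g_{j+1}\Z_{\geq0}$ for $s\in(t,t']$, subject to four mutually exclusive rules.
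\begin{enumerate}[label=(L\arabic*),leftmargin=*]
\item If $\ell(s)=j+1$, then $q_s=y_o+z$ for an option $o$ of $s$ and a batch quantity $z$, at cost $c_o+k_oz$. If $\rho'$ is an option of $s$, we require $o=\rho'$.
\item If $s=\tau$ and $\ell(s)>j+1$, then $q_s<g_{j+2}$, at cost $\sigma q_s$.
\item If $\rho$ is an option of $s$, then $q_s$ is unrestricted and costs $k_\rho q_s$.
\item In every other period, $q_s=0$ at no cost.
\end{enumerate}
With $Q_s=\sum_{i\in(t,s]}q_i$, the layer must also satisfy
\begin{align}
 Z+Q_{t'}+A'&=Z',\label{eq:total}\\
 \bigl|\pi(s)+Z+Q_s-\pi'(s)\bigr|&\leq21(e_{j+1}-e_j)\qquad(t<s<t').\label{eq:tube}
\end{align}
For each compatible $\Theta'$, add an arc from $(t,Z)$ to $(t',Z')$ whose length is $V(\Theta')$ plus the least cost of a layer. Define $V(\Theta)$ as the length of a shortest path from $(u,0)$ to $(v,A)$. Empty minima equal $+\infty$.

A cheapest layer is found by dynamic programming over $(s,Q_s)$. By~\eqref{eq:tube}, each interior $Q_s$ has $O(\Delta^2)$ possible values, while $Q_t=0$ and~\eqref{eq:total} fixes $Q_{t'}$. A transition is priced by scanning the options of one period. This takes $O(n\Delta^4)$ operations in all.

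\begin{algorithm}[t]
\caption{Lot sizing with divisible grains}\label{alg:main}
\begin{algorithmic}[1]
\Require An instance with piecewise-linear costs satisfying Assumptions~\ref{ass:grain} and~\ref{ass:mode}
\Ensure An optimal plan, or a report of infeasibility
\For{each block problem}
 \State Compute the threshold vectors and list the tasks of all levels
 \State Evaluate the tasks of level $m$ by~\eqref{eq:margin}
 \For{$j=m-1,\ldots,0$ and each task $\Theta$ of level $j$}
  \State Build the nodes by~\eqref{eq:node} and price the arcs by cheapest layers
  \State Compute $V(\Theta)$ and store a shortest path with its layers
 \EndFor
 \State Assign the value $V(\mathrm{root})+\sigma\phi_0$ to the block problem
\EndFor
\State Solve the shortest-path problem of Lemma~\ref{lem:block} and expand the stored choices
\end{algorithmic}
\end{algorithm}

\subsection{Correctness and complexity}\label{subsec:correct}
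\begin{lemma}[Soundness]\label{lem:sound}
Take a path from $(u,0)$ to $(v,A)$ in the graph of a task $\Theta$, and on each arc a layer and a feasible completion of its task $\Theta'$. Their sum is a feasible completion of $\Theta$ with the same total cost. Consequently, every task with finite value has a feasible completion of cost $V(\Theta)$.
\end{lemma}
\begin{proof}
Let $j$ be the level of $\Theta$, and consider one arc. Periods of level above $j+1$ receive their options and batches from the completion of $\Theta'$. If $\tau$ is such a period, that completion uses a fraction of at most $B_\tau-g_{j+2}$ and the layer adds less than $g_{j+2}$. The sum obeys (C1). Periods of level $j+1$ receive their options from the layer. Any quantity supplied through (C2) in $\Theta'$ is a multiple of $g_{j+2}$ bought at price $k_{\rho'}$. By compatibility and (L1), it either enlarges the batch quantity of the option $\rho'$ chosen in the layer, or enlarges the quantity supplied by $\rho=\rho'$. Thus (C1)--(C3) hold and the costs add.

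By~\eqref{eq:total}, the cumulative quantity at each node $(t,Z)$ of the path is $Z$. Hence the total is $A$, and~\eqref{eq:node} gives the margin at interior nodes. Now let $t<s<t'$ on an arc, and let $Z_s'$ be the cumulative quantity in the completion of $\Theta'$. The combined cumulative quantity is $Z+Q_s+Z_s'$. By~\eqref{eq:tube} and feasibility for $\Theta'$,
\[
 \slack_s\bigl(\pi(s)+Z+Q_s+Z_s'\bigr)\geq\slack_s\bigl(\pi'(s)+Z_s'\bigr)-21(e_{j+1}-e_j)\geq21e_j.
\]
The last assertion follows by downward induction on the level.
\end{proof}

For a set $I$ of periods, define the coarse cost of the reference plan by
\[
 \Gamma_j(I)=\sum_{t\in I}\Bigl(c_{o_t}[\ell(t)>j]+k_{o_t}\rd{z_t}{j+1}+\sigma\rd{\phi}{j+1}[t=\tau]\Bigr).
\]

\begin{lemma}[Completeness]\label{lem:complete}
Every $j$-interval $I$ of the reference plan satisfies $V(\Theta_I)\leq\Gamma_j(I)$.
\end{lemma}
\begin{proof}
Write $I=(u,v]$, $\Theta_I=(u,v,\pi,A,\rho)$, and $Z_t^*=\sum_{s\in(u,t]}x_s^{>j}$. For $u<t<v$, we have $\slack_t(X_t)\geq28e_j$. Lemma~\ref{lem:match}(b) therefore gives
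\begin{equation}\label{eq:refmargin}
 \slack_t\bigl(\pi(t)+Z_t^*\bigr)\geq21e_j.
\end{equation}
If $j=m$, then $Z^*=0$ and $V(\Theta_I)=0=\Gamma_m(I)$. We proceed by downward induction.

Let $j<m$. At a $(j+1)$-tight time $t$ inside $I$, the left side of~\eqref{eq:refmargin} is at most $28e_{j+1}+7e_j$. Hence $(t,Z_t^*)$ is a node. So are $(u,Z_u^*)$ and $(v,Z_v^*)$, by Lemma~\ref{lem:match}(a). Let $I'=(t,t']$ be a $(j+1)$-interval in $I$, with matching task $\Theta_{I'}=(t,t',\pi',A',\rho')$. We exhibit an arc from $(t,Z_t^*)$ to $(t',Z_{t'}^*)$.

If $\rho'$ is an option of a period $s$ of level at most $j$, then $z_s\geq g_{j+1}>g_j$. Lemma~\ref{lem:match}(c) for $I$ gives $\rho=o_s=\rho'$. Thus $\Theta_{I'}$ is compatible. Put $q_s=x_s^{>j}-x_s^{>j+1}$. There are three cases.
\begin{itemize}
\item If $\ell(s)=j+1$, then $q_s=y_s+z_s-\rd{z_s}{j+2}$. This obeys (L1) with $o=o_s$, which equals $\rho'$ if $\rho'$ is an option of $s$.
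\item If $\ell(s)>j+1$, then $q_s=(\rd{\phi}{j+1}-\rd{\phi}{j+2})[s=\tau]$. This obeys (L2) or (L4).
\item If $\ell(s)\leq j$, then $q_s=\rd{z_s}{j+1}-\rd{z_s}{j+2}$. If this is positive, then $\rho=o_s$ by Lemma~\ref{lem:match}(c). Hence it obeys (L3) or (L4).
\end{itemize}
These choices cost $\Gamma_j(I')-\Gamma_{j+1}(I')$, and~\eqref{eq:total} follows from Lemma~\ref{lem:match}(a). For $t<s<t'$, Lemma~\ref{lem:match}(b) shows that $\pi(s)+Z_t^*+Q_s$ and $\pi'(s)$ are within $7e_j$ and $7e_{j+1}$, respectively, of the same number
\[
 X_s-\sum_{i\in(t,s]}x_i^{>j+1}.
\]
Since $e_{j+1}\geq2e_j$, we have $7(e_j+e_{j+1})\leq21(e_{j+1}-e_j)$, which proves~\eqref{eq:tube}. By induction, the arc has length at most $\Gamma_j(I')$. Summing over the $(j+1)$-intervals in $I$ completes the proof.
\end{proof}

\begin{theorem}[Main result]\label{thm:main}
Under Assumptions~\ref{ass:grain} and~\ref{ass:mode} with piecewise-linear costs, Algorithm~\ref{alg:main} finds an optimal solution of~\eqref{eq:obj}--\eqref{eq:cons}, or detects infeasibility, in
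\[
 O\bigl(m\,T^6n^6\Delta^{12}\bigr)
\]
operations. For rational data, its bit complexity is polynomial in $\Delta$ and the input length.
\end{theorem}
\begin{proof}
Consider one block problem. If $V(\mathrm{root})$ is finite, Lemma~\ref{lem:sound} gives a block plan of cost $V(\mathrm{root})+\sigma\phi_0$. If the block problem is feasible, Lemma~\ref{lem:complete} with $j=0$ shows that this value is at most the cost of the reference plan. Every block problem is therefore solved exactly, and Lemma~\ref{lem:block} gives correctness.

For each of the $m$ pairs of consecutive levels there are $O(T^4n^4\Delta^4)$ pairs $(\Theta,\Theta')$. Each pair fixes $t$ and $t'$ and so gives $O(\Delta^4)$ arcs, priced in $O(n\Delta^4)$ operations each. This dominates the construction of templates and the shortest-path calculations. Multiplying by the $O(T^2n)$ block problems gives the bound. Apart from hull slopes and the quotients to which floors are applied, the numbers computed are sums of polynomially many terms. Each term is a product of a bounded number of input numbers and integers of polynomial length. All encoding lengths thus remain polynomial.
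\end{proof}

\subsection{Nonlinear concave pieces}
Only the designated period of a block uses a cost value off its grid. This allows a parametric treatment of general concave functions.

\begin{theorem}[Concave pieces]\label{thm:concave}
Under Assumptions~\ref{ass:grain} and~\ref{ass:mode}, with the $f_\mu$ given by evaluation oracles, problem~\eqref{eq:obj}--\eqref{eq:cons} can be solved exactly in $(2n\Delta)^{O(1+\log m)}$ operations.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:block} applies, and blocks without a designated option are solved as before. For any other block, let $G$ denote the sum over $t$ in~\eqref{eq:blockcost}. Block plans give a finite set of points $(\phi,G)$. Each point lies on or above a convex combination of vertices of the lower convex hull of this set. By concavity, the minimum of~\eqref{eq:blockcost} is attained at such a vertex. The vertices are the slope--intercept pairs of the affine pieces of
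\[
 W(\sigma)=\min\{G+\sigma\phi:\ (\phi,G)\text{ arises from a block plan}\}.
\]
It suffices to construct $W$, with a plan for each piece.

For every $\sigma$, Lemmas~\ref{lem:sound} and~\ref{lem:complete} give $W(\sigma)=V(\mathrm{root})+\sigma\phi_0$. The task lists do not depend on $\sigma$. Neither does the value of a task whose interval omits $\tau$. Consider a task $\Theta$ of level below $m$ whose interval contains $\tau$. Each of its paths has exactly one arc covering $\tau$. Fix that arc's end nodes, its task $\Theta'$, and the partial sums $Q_{\tau-1}$ and $Q_\tau$ of its layer. There are polynomially many choices. Minimizing over the rest of the path and the layer gives $\gamma+\sigma q+V(\Theta')$, where $q=Q_\tau-Q_{\tau-1}$ in case (L2) and $q=0$ otherwise. The constant $\gamma$ is independent of $\sigma$ and is computable in polynomial time.

Thus $V(\mathrm{root})$ is the distance from the root to the feasible tasks of level $m$ in a layered multigraph whose vertices are the tasks containing $\tau$. This graph has $m$ layers of arcs, at most $\Lambda=(2n\Delta)^{O(1)}$ vertices and arcs, and arc lengths affine in $\sigma$. We use the halving argument of \citet{gusfield1980}. Let $F(h)$ be the largest number of pieces of the distance function between two vertices $h$ layers apart. Then $F(1)\leq\Lambda$. A sum or minimum of concave piecewise-linear functions has at most as many pieces as its arguments together. Conditioning on the middle vertex gives
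\[
 F(h)\leq\Lambda\bigl(F(\lfloor h/2\rfloor)+F(\lceil h/2\rceil)\bigr),
\]
and hence $F(m)\leq\Lambda(2\Lambda)^{\lceil\log_2m\rceil}$. The same recursion constructs the distance functions, with a path for each piece, in time polynomial in this bound. By Lemma~\ref{lem:sound}, each path gives a block plan with the corresponding pair $(\phi,G)$. Evaluate~\eqref{eq:blockcost} for these plans and keep the best.
\end{proof}

\section{Hardness of neighbouring models}\label{sec:hard}
Both reductions start from the NP-complete subset sum problem \citep{karp1972}. Given positive integers $a_1,\ldots,a_N$ and a target $0\leq W\leq\sum_ia_i$, it asks whether some subset sums to $W$. Let $H$ be the least power of two exceeding $\sum_ia_i$. In the instances below, unit production costs and the initial and terminal stock are zero. Using separate digit ranges for control and data is a familiar technique; see \citet{heeger2024} for a related scheduling reduction.

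\subsection{Backlogging}
With backlogging costs, a large lot can change the sign of the stock without bringing it close to zero. It thereby changes the effective prices of small lots, and Lemma~\ref{lem:fine} no longer applies. This obstacle is inherent.

\begin{theorem}\label{thm:backlog}
Capacitated lot sizing with nonnegative time-dependent setup, linear holding, and linear backlogging costs is NP-hard when every capacity is a power of two.
\end{theorem}
\begin{proof}
Put $M=2HN+1$, $D=4HN+W$, and $G_i=4H(i-1)$. The budget is $MD+2HN$. Unless stated otherwise, a period of capacity $C$ has setup cost $MC$, no demand, and no stock cost. For $i=1,\ldots,N$, create the following group of periods.
\begin{enumerate}
\item Period $\mathsf A_i$ has capacity $2H$, setup cost $2HM+a_i$, and cumulative demand $G_i+H$. Holding and backlogging each cost $1$ per unit.
\item For each power of two in the binary expansion of $a_i$, a \emph{small} period has that capacity.
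\item Period $\mathsf B_i$ has capacity $4H$ and cumulative demand $G_i+3H$. Holding and backlogging each cost $1$ per unit.
\item Period $\mathsf C_i$ has capacity $2H$, cumulative demand $G_i+4H$, and backlogging cost $M$.
\item An idle period has capacity $1$ and a setup cost above the budget. For $i<N$, its cumulative demand is $G_i+5H$ and its holding cost is $M$. For $i=N$, its cumulative demand is $D$.
\end{enumerate}
Cumulative demand is nondecreasing, and the instance has polynomial size.

Consider a plan within budget. The capacities of its open periods have an integer sum of at least $D$, and a sum of $D+1$ or more would exceed the budget. Hence the sum is $D$, and every open period produces at capacity. Stocks are integers, so no stock cost with coefficient $M$ is incurred. Cumulative production after $\mathsf C_i$ therefore lies in $[G_i+4H,G_i+5H]$.

Let $S_i\in[0,H)$ be the total small production in the first $i$ groups, with $S_0=0$. The other production in these groups is a multiple of $2H$, so it equals $G_i+4H$. Each group thus opens either $\mathsf A_i$ and $\mathsf C_i$, or $\mathsf B_i$, among its three large periods. Put $b_i=S_i-S_{i-1}\in[0,a_i]$. Beyond the setup total $MD$, the cost of group $i$ in the two cases is
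\begin{align*}
 a_i+(H+S_{i-1})+(H-S_i)&=2H+a_i-b_i,\\
 (H-S_{i-1})+(H+S_i)&=2H+b_i.
\end{align*}
The budget forces $b_i=a_i$ in the first case and $b_i=0$ in the second. Zero terminal stock gives $\sum_ib_i=W$. Conversely, given a subset with sum $W$, use the first case with $b_i=a_i$ for its members and the second with $b_i=0$ for the others. This plan meets the budget.
\end{proof}

\subsection{Capacities with two nonzero digits}
Theorem~\ref{thm:main} is polynomial when the breakpoints of each period occupy a short range of consecutive digits. A small number of digits in distant positions is not enough.

\begin{theorem}\label{thm:digits}
Consider lot sizing without backlogging and with a constant stock limit.
\begin{enumerate}[label=(\alph*)]
\item With setup costs only, the problem is NP-hard when each capacity has at most two nonzero binary digits.
\item Feasibility is NP-complete when each period permits only two production quantities, each equal to zero or a power of two.
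\end{enumerate}
\end{theorem}
\begin{proof}
For (a), set the stock limit to $2H-1$ and each setup cost equal to the capacity. A plan costs at most the total demand exactly when every open period produces at capacity. Split each $a_i$ into its binary summands. Group $i$ begins with a period of capacity $H$ and no demand. For each summand $\omega$ it then has a pair of periods, with capacities $2H+\omega$ and $2H$ and with demand $H$ each. It ends with a period of capacity $H$ and demand $H$. In the last group, this final demand is $H+W$.

In an all-or-nothing plan, the stock before the final demand has the form $H\chi+S$, where $\chi$ is an integer and $S\in[0,H)$ is the sum of the summands produced so far. The stock bounds say that $\chi\in\{0,1\}$. Each period of a pair must therefore produce exactly when $\chi=0$, and it replaces $\chi$ by $1-\chi$. A pair restores $\chi$ and adds $\omega$ to $S$ exactly when $\chi=0$ on entry. Hence group $i$ adds either $0$ or $a_i$. Zero terminal stock forces $S=W$. Conversely, the first period of a group can set $\chi$ from $0$ to either value, and the last can return it to $0$. Every subset with sum $W$ is thus realized.

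For (b), let the first period of each pair permit the quantities $2H$ and $\omega$, and let every other period permit zero and its capacity. A pair now adds $\omega$ exactly when $\chi=1$ on entry. The rest of the argument is unchanged, and membership in NP is immediate.
\end{proof}

\begin{remark}[Arbitrary common breakpoints]
Fix $m\geq3$, let $a=\max_ia_i$, and put $\beta=\lfloor a^{1/(m-2)}\rfloor+1$. In the proof of (a), split each $a_i$ into powers $\beta^0,\ldots,\beta^{m-3}$, each used fewer than $\beta$ times. The instance has at most $m$ distinct capacities and $O(Nm\beta)$ periods. An $O(T^c)$ algorithm for $m$ arbitrary capacities and a constant stock limit would therefore solve subset sum in $O(N^ca^{c/(m-2)})$ operations. Thus lowering the exponent $m+2$ of \citet{papadopoulos2026} below $m-2$, even for pure setup costs, would give a subset sum algorithm polynomial in $N$ and sublinear in $a$.
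\end{remark}

\section{Special cases and scope}\label{sec:special}
Throughout this section, holding costs are linear and stock bounds are arbitrary.

\subsection{Divisible capacities and batch sizes}
\begin{corollary}\label{cor:classic}
Lot sizing with arbitrary time-dependent setup and unit production costs is solvable in $O(mT^{12})$ operations when the capacities take $m$ divisible values. The same bound holds for the uncapacitated problem with $m$ divisible batch sizes and an additional time-dependent charge per started batch.
\end{corollary}
\begin{proof}
Let $F_t\geq0$, $c_t$, and $\kappa_t\geq0$ be the setup cost, unit cost, and batch charge, and let $B_t$ be the capacity or batch size. Give every period the mode $\{0\}$ with cost zero and no batches. For the first problem add $J=[0,B_t]$, $f(y)=F_t+c_ty$, and $k=+\infty$. For the second add $J=[0,B_t]$, $f(y)=F_t+\kappa_t+c_ty$, and $k=c_t+\kappa_t/B_t$. In both cases $\Delta=1$ and $n=O(T)$.
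\end{proof}
The second statement removes all cost restrictions from the polynomiality result of \citet{akbalik2013} for divisible batch sizes.

\subsection{Several suppliers, minimum quantities, and discounts}
Suppose several suppliers or machines with additive costs are available in one period. Give each its own subperiod, and place the demand and holding cost in the last one. The intermediate cumulative bounds can be taken as $L_{t-1}$ and $U_t$, which are redundant. Multi-mode replenishment is therefore polynomial for any number of suppliers with divisible batch sizes.

Minimum quantities and all-units discounts are represented by modes whose intervals have endpoints on the period's grid. A concave piecewise-linear function is a minimum of affine functions on the same interval, so its kinks may be anywhere. An unbounded affine piece is represented by an interval of one grain and a batch price equal to its slope.

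\subsection{Few significant digits and arbitrary capacities}
Suppose each capacity has the form $a_t\beta^{k_t}$, where $\beta\geq2$ and $1\leq a_t<\beta^p$ are integers and the integer exponents $k_t$ are unrestricted. Take $B_t=\beta^{k_t}$ and $\Delta=\beta^p$. The problem is then solved in time polynomial in the input length and $\beta^p$. For a fixed base this is polynomial when $p=O(\log T)$. Rounding gives a consequence for capacities with no arithmetic structure.

\begin{corollary}\label{cor:augment}
Suppose the data are rational and all modes of period $t$ are affine, have no batches, and have arbitrary intervals in $[0,C_t]$, where $C_t>0$. Let $0<\eta\leq1$. If the instance is feasible, one can find, in time polynomial in its length and $1/\eta$, a plan with the following properties. It satisfies all demands and stock bounds exactly. Each $x_t$ is within $\eta C_t$ of the interval of the mode whose formula prices it. Its cost is at most the optimum of the original instance.
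\end{corollary}
\begin{proof}
Let $B_t$ be the largest integer power of two not exceeding $\eta C_t$. Round every interval outward to multiples of $B_t$ and extend its affine cost. The resulting relaxation satisfies both assumptions with $\Delta=\lceil2/\eta\rceil$. Apply Theorem~\ref{thm:main}.
\end{proof}
This differs from the approximation schemes of \citet{vanhoesel2001}, which keep the capacities and approximate the cost. In the generality of Corollary~\ref{cor:augment}, some violation is unavoidable unless $\mathrm P=\mathrm{NP}$, by Theorem~\ref{thm:digits}(b).

\subsection{Weighted tardy jobs}
Consider jobs on one machine, indexed by nondecreasing nonnegative due date. A set can be completed on time exactly when, for each $t$, its processing time among the first $t$ jobs is at most the $t$th due date. Take that due date as $U_t$, put $L_t=0$, and give period $t$ two point modes: quantity zero at the cost of the job's weight, and the processing time at no cost. Theorem~\ref{thm:main} then minimizes the weighted number of tardy jobs in polynomial time when processing times are divisible. For arbitrary processing times, this problem is W[1]-hard in the number of distinct values \citep{heeger2024}.

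\subsection{Limits of the result}
Theorem~\ref{thm:main} does not contain the fixed-breakpoint results cited in Section~\ref{sec:intro}, which allow incommensurable breakpoints and, in some cases, nonlinear stock costs. For nonlinear concave production pieces we obtain only the quasi-polynomial bound of Theorem~\ref{thm:concave}, and unbounded pieces must be piecewise linear. Both hardness theorems establish weak NP-hardness. The degree of our polynomial is high, and we have not implemented the algorithm. Its purpose is to classify the problem.

\section{Conclusions}\label{sec:conclusion}
Lot sizing with divisible capacities and linear holding costs is polynomial for arbitrary demands, stock bounds, setup costs, and unit costs. The same holds for piecewise-linear production costs on period-specific divisible grids, including unlimited batches. A polynomial grid of cumulative production levels is therefore not needed for an exact algorithm. It is enough that, wherever stock is far from its bounds, the smaller lots follow one of few approximate profiles.

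Backlogging costs destroy this property and make the problem NP-hard, as do capacities with two distant binary digits under a stock limit. Two questions remain: whether oracle-given concave pieces admit a polynomial algorithm, and how far the degree in Theorem~\ref{thm:main} can be reduced.

\end{document}
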